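\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmI}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\WC}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SCC}{\mathscr{S}}
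\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\Wx}{W_{(\xi)}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tW}{\widetilde{W}_\xi}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{Langlands classification and $R$-groups for Iwahori-Hecke algebras of Kac-Moody groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
H\'ebert introduced principal series representations for the Iwahori-Hecke algebras of Kac-Moody groups over local fields and decomposed some of them. We extend the Langlands classification and the theory of $R$-groups to these algebras, for every Kac-Moody matrix and all positive parameters. We classify the irreducible weighted representations which have a leading exponent. When the exponents are rational, these are all those whose exponents have a dominant upper bound, and they include the tempered ones. The exponents may lie outside the Tits cone and the weights may have infinite stabilizers. The finite $R$-group of the reductive theory is replaced by the crossed product of a possibly infinite group with an explicit algebra built from Demazure operators.
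\end{abstract}

\section{Introduction}

\subsection*{The reductive case}

Consider first the Iwahori-Hecke algebra $\HC$ of a reductive group over a non-Archimedean local field, or more generally an affine Hecke algebra with positive parameters. Two theorems describe its irreducible representations in terms of discrete series. By the Langlands classification, each of them is a quotient of a standard representation $I_\xi$, induced from a discrete series of a Levi subalgebra twisted by a dominant character, and the datum $\xi$ is unique up to conjugacy (see \cite{Ev,So}). By the theory of Harish-Chandra and Knapp-Stein, established for $\HC$ by Delorme and Opdam \cite{DO}, the irreducible quotients of $I_\xi$ correspond to the simple modules of a twisted group algebra of a finite group $R_\xi$. The discrete series are classified in \cite{KL,OS}.

\subsection*{The Kac-Moody case}

The Iwahori-Hecke algebra $\HC^+$ of a Kac-Moody group over a local field was constructed by Braverman, Kazhdan and Patnaik in affine type \cite{BKP}, and by Bardy-Panse, Gaussent and Rousseau in general \cite{BGR}. It is contained in the Bernstein-Lusztig algebra $\HC=\bigoplus_{w\in W^v}H_w\C[Y]$, where $W^v$ is the Weyl group and $Y$ the cocharacter lattice. A representation is \textbf{weighted} if $\C[Y]$ acts locally finitely on it. Its weights are then elements of $T_\C=\Hom(Y,\C^*)$. By \cite[Propositions 3.1 and 3.2]{H2}, the irreducible weighted representations of $\HC$ are those of $\HC^+$ whose weights do not take the value $0$. We therefore work with $\HC$.

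In \cite{H1,H2}, H\'ebert defined the principal series $I_\tau$, for $\tau\in T_\C$. He described the irreducible representations of weight $\tau$ when $\tau$ is regular. He also did so when the matrix has size $2$ and $\tau$ belongs to the set $\mathcal U_\C$ of characters which avoid the rank one reducibility points. In affine type, $\HC$ is essentially a double affine Hecke algebra. Vasserot \cite{Va} classified its simple weighted modules geometrically (see also \cite{VV}), for equal parameters and under assumptions which exclude the critical level.

The aim of this paper is to prove both classification theorems for all Kac-Moody matrices. The classical proofs rely on the finiteness of $W^v$ and on the complete reducibility of unitarily induced representations. Both fail here, and the answer takes a different form.

\subsection*{Exponents and Langlands data}

Let $\SCC$ be the set of simple reflections and $\A^*=\Hom(Y,\R)$. The \textbf{exponent} of $\tau\in T_\C$ is $\epsilon\circ\tau\in\A^*$, where $\epsilon=\log|\cdot|$. More generally, $\epsilon$ can be any \textbf{gauge}, that is, any morphism $\C^*\to\R$ which agrees with $\log$ on the parameters of $\HC$. We write $\lambda\leq\mu$ if $\mu-\lambda$ is a nonnegative combination of simple roots.

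A weighted representation is \textbf{bounded} if there is a dominant $\mu$ such that all its exponents are $\leq\mu$. It is \textbf{tempered} if one can take $\mu=0$, which is Casselman's criterion. An exponent $\lambda$ of a bounded representation admits a least dominant upper bound $\lambda^+$. We call $\lambda$ a \textbf{leading exponent} if all the exponents are $\leq\lambda^+$. In the reductive case, every irreducible representation has a leading exponent.

A \textbf{Langlands datum} is a pair $\xi=(J,\delta)$, where $J\subset\SCC$ generates a finite group and $\delta$ is a discrete series of the affine Hecke algebra $\HC_J$, twisted by a character whose exponent $\nu_\xi$ is dominant. We set $I_\xi=\HC\otimes_{\HC_J}\delta$. Then (see Theorem~\ref{thmClassification}):

\begin{thmI}\label{thmA}
An irreducible weighted representation $M$ has a leading exponent if and only if it is a quotient of $I_\xi$, for some Langlands datum $\xi$. This datum is unique up to conjugacy, and $M$ is tempered if and only if $\nu_\xi\leq0$. The map $M\mapsto\Hom_\HC(I_\xi,M)$ is a bijection from the isomorphism classes of irreducible quotients of $I_\xi$ to those of simple right $\End_\HC(I_\xi)$-modules.
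\end{thmI}

\subsection*{The algebra $\End_\HC(I_\xi)$}

The stabilizer $W_\xi$ of $\xi$ acts on the space $V_J\subset\A^*$ of vectors fixed by $J$. Let $\Wx\subset W_\xi$ be generated by the reflections along which Harish-Chandra's $\mu$-function vanishes. They can be read off from any weight of $\delta$ (see Subsection~\ref{subMirrors}). Let $S$ be the algebra of polynomial functions on $V_J$ and $\mm$ the ideal of the origin. Let $\NC^0$ be the algebra of operators on $S$ generated by $S$ and by the Demazure operators of these reflections. We set
\[\PC_\xi=\{b\in\NC^0\mid b\mm\subset\mm\NC^0\}/\mm\NC^0.\]
Then (see Lemma~\ref{lemRgroup} and Theorem~\ref{thmQuotients}):

\begin{thmI}\label{thmB}
For every Langlands datum $\xi$, one has $W_\xi=\Wx\rtimes R_\xi$ and
\[\End_\HC(I_\xi)\simeq\PC_\xi\rtimes\C[R_\xi,\kappa_\xi],\]
where $\kappa_\xi$ is the $2$-cocycle of the projective action of $R_\xi$ on $\delta$.
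\end{thmI}

If $\Wx$ is finite, then $\PC_\xi=\C$ and the statement has the classical form. In general both factors can be infinite dimensional. For instance, if the Dynkin diagram is a complete graph and $\delta$ is the Steinberg representation of one vertex, then $R_\xi$ is a free group. For $E_{10}$ and the same $\delta$, the group $R_\xi$ is trivial and $\PC_\xi$ is infinite dimensional. In both cases $I_\xi$ is tempered and its exponents lie outside the Tits cone and its opposite.

The factor $\PC_\xi$ already appears for principal series. As a consequence, \cite[Conjecture 5.16]{H2} and the form of Kato's criterion stated in \cite{H3} do not hold in general. Subsection~\ref{subPrincipal} contains a counterexample which can be checked by hand.

\subsection*{Representations admitting a leading exponent}

The next theorem gives the range of the classification (see Proposition~\ref{propScope}). Let $\T\subset\A^*$ be the Tits cone. When the matrix is affine, let $\mathbf c\in Y$ be the canonical central element.

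\begin{thmI}\label{thmC}
Let $M$ be an irreducible weighted representation and $\tau$ a weight of $M$.
\begin{enumerate}
\item If the group $\epsilon(\tau(Y))$ is cyclic, then $M$ has a leading exponent if and only if it is bounded.
\item If $\epsilon\circ\tau\in\T$, then $M$ has a leading exponent.
\item Suppose that the matrix is affine. If $\tau(\mathbf c)$ is not a root of unity, then for a suitable gauge, $M$ or its twist by the Iwahori-Matsumoto involution has a leading exponent. If $\tau(\mathbf c)$ is a root of unity (for example at the critical level) and $M$ is finite dimensional, then $M$ has a leading exponent.
\end{enumerate}
\end{thmI}

For the algebras attached to groups, the parameters are rational powers of the residue characteristic $p$. The assumption of (1) then holds for $\epsilon=\log|\cdot|$ as soon as $|\tau(Y)|\subset p^{\Q}$. It holds for every $\tau$ if $\epsilon=(\log p)v$, where $v:\C^*\to\Q$ extends the $p$-adic valuation. For this gauge, Theorems~\ref{thmA} and~\ref{thmB} classify all the bounded irreducible representations, with no assumption on their weights.

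We do not classify all the irreducible weighted representations: some of them are unbounded for every gauge (see Subsection~\ref{subUnbounded}).

\paragraph{Ideas of the proof}
We deform $I_\xi$ over a local ring and let Demazure operators act on the deformation. A triangularity argument shows that they produce the whole part of $I_\xi$ which carries the leading exponents, and this replaces complete reducibility. The only analytic input is Opdam's regularity theorem for normalized intertwining operators \cite{Op}, which we use in corank one.

Several ideas come from earlier work. Endomorphisms of induced families are studied for reductive groups by Heiermann \cite{Hei} and Solleveld \cite{So2}, following Bernstein. For $J=\emptyset$, triangular bases of generalized weight spaces appear in \cite{Re,H2}. The algebra $\NC^0$ is a variant of the nil-Hecke ring of \cite{KK}. Lemma~\ref{lemFree} is a module-theoretic version of a freeness theorem of Kac for the cohomology of flag varieties, and for $\xi=(\emptyset,1)$ the algebra $\PC_\xi$ is dual to a Hopf algebra considered by Kac and Peterson (see \cite{Ki}).

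\paragraph{Frameworks}
We only use the Bernstein-Lusztig presentation. The matrix need not be symmetrizable and the parameters are arbitrary positive numbers, so that almost-split groups are included.

\medskip

Section~\ref{secIH} fixes the notation. In Section~\ref{secLanglands}, we relate leading exponents to Langlands data and prove Theorem~\ref{thmC}. In Section~\ref{secIntertwining}, we construct the intertwining operators and the $R$-group. In Section~\ref{secEnd}, we prove Theorems~\ref{thmA} and~\ref{thmB}. Section~\ref{secExamples} contains examples.

\section{Iwahori-Hecke algebras}\label{secIH}

\subsection{Root generating systems}

We fix a Kac-Moody matrix $(a_{s,t})_{s,t\in\SCC}$, dual lattices $X$ and $Y$, and free families $\Delta=(\alpha_s)$ in $X$ and $(\alpha_s^\vee)$ in $Y$ such that $\alpha_t(\alpha_s^\vee)=a_{s,t}$. The Weyl group $W^v=\langle\SCC\rangle$ acts on $Y$ and on $\A^*=X\otimes\R$. We denote by $\Phi=\Phi^+\sqcup\Phi^-$ the set of real roots and we set $N(w)=\{\beta\in\Phi^+\mid w\beta\in\Phi^-\}$. An element $\mu\in\A^*$ is \textbf{dominant} if $\mu(\alpha_s^\vee)\geq0$ for all $s$, and $\T$ is the set of conjugates of dominant elements. If $w=s_1\cdots s_k$ is reduced, then
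\begin{equation}\label{eqDominant}
\mu-w\mu=\sum_{i=1}^k\mu(\alpha_{s_i}^\vee)\,s_1\cdots s_{i-1}\alpha_{s_i},\qquad s_1\cdots s_{i-1}\alpha_{s_i}\in\Phi^+.
\end{equation}

For $J\subset\SCC$, set $W_J=\langle J\rangle$, $\Delta_J=\{\alpha_s\mid s\in J\}$, $\Phi_J=\Phi\cap\R\Delta_J$ and $W^J=\{w\in W^v\mid w\Delta_J\subset\Phi^+\}$. We also set
\[V_J=\{z\in\A^*\mid z(\alpha_s^\vee)=0\ \forall s\in J\},\quad Q_J^+=\sum_{s\in J}\R_{\geq0}\alpha_s,\quad Q_J^{++}=\sum_{s\in J}\R_{>0}\alpha_s,\]
with $Q_\emptyset^{++}=\{0\}$. The elements of $Q_J^{++}$ are said to have \textbf{support} $J$. The pointwise fixator of $V_J$ is $W_J$, and a coroot $\beta^\vee$ vanishes on $V_J$ if and only if $\beta\in\Phi_J$.

We call $J$ \textbf{spherical} if $W_J$ is finite. Then $\A^*=V_J\oplus\R\Delta_J$, and the projection on $V_J$ is the average under $W_J$. By \cite[Theorem 4.3]{Kac}:
\begin{equation}\label{eqSpherical}
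J\text{ is spherical}\iff\{\gamma\in Q_J^+\mid\gamma(\alpha_s^\vee)\leq0\ \forall s\in J\}=\{0\}.
\end{equation}

\subsection{Recalls on Coxeter groups}

Let $J$ be spherical, with longest element $w_J$. Set $\WC(J)=\{w\in W^v\mid w\Delta_J\subset\Delta\}$. For $w\in\WC(J)$, define $wJ\subset\SCC$ by $\Delta_{wJ}=w\Delta_J$. The set $N(w)$ is then stable under $W_J$. If $s\notin J$ and $L=J\cup\{s\}$ is spherical, we call $u=w_Lw_J\in\WC(J)$ an \textbf{elementary move} for $J$. One has $N(u)=\Phi_L^+\setminus\Phi_J$.

\begin{lemma}[see \cite{Deo,BH}]\label{lemMoves}
Every $w\in\WC(J)$ can be written $w=u_k\cdots u_1$, where $u_i$ is an elementary move for $u_{i-1}\cdots u_1J$ and $\ell(w)=\sum\ell(u_i)$. For $L$ and $u$ as above, $\WC(J)\cap W_L=\{1,u\}$.
\end{lemma}

\begin{proof}
Let $w\neq1$. Choose $s$ with $w\alpha_s\in\Phi^-$ and set $L=J\cup\{s\}$. Then $s\notin J$ and $w\alpha_s\notin\Phi_{wJ}$. If $\beta\in\Phi_L^+\setminus\Phi_J$, then $w\beta\in\Z_{>0}w\alpha_s+\Z\Delta_{wJ}$ is negative. Thus $\Phi_L^+\setminus\Phi_J\subset N(w)$. Hence $L$ is spherical, $N(u)\subset N(w)$ and $\ell(wu^{-1})=\ell(w)-\ell(u)$. The first claim follows by induction. If $w\in W_L$, then $N(w)=N(u)$, so $w=u$.
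\end{proof}

\subsection{The Bernstein-Lusztig algebra}

Fix positive real numbers $\sigma_s,\sigma_s'$, for $s\in\SCC$. We assume that $\sigma_s=\sigma_s'$ if $\alpha_s(Y)=\Z$, and that $\sigma_s=\sigma_t=\sigma'_s=\sigma'_t$ if $a_{s,t}=a_{t,s}=-1$. Let $(Z^\lambda)$ be the standard basis of $\C[Y]$. For $\beta\in W^v\alpha_s$, set
\[c_\beta=\frac{(1-\sigma_s\sigma_s'Z^{-\beta^\vee})(1+\sigma_s\sigma_s'^{-1}Z^{-\beta^\vee})}{\sigma_s(1-Z^{-2\beta^\vee})}\in\C(Y).\]
This is $\sigma_s^{-1}\zeta_{\beta^\vee}$ in the notation of \cite{H2}. In the algebra $\HC(T_\C)=\bigoplus_{w}H_w\C(Y)$ of \cite[2.3]{H2}, the $H_w$ span the Hecke algebra of $W^v$, with $(H_s-\sigma_s)(H_s+\sigma_s^{-1})=0$, and
\[H_s\theta-{}^s\theta H_s=(\sigma_s-c_{\alpha_s})(\theta-{}^s\theta)\quad\text{for }\theta\in\C(Y).\]
We set $\HC=\bigoplus_wH_w\C[Y]$ and $\HC_J=\bigoplus_{w\in W_J}H_w\C[Y]$. Then $\HC=\bigoplus_{x\in W^J}H_x\HC_J$, and for $\theta\in\C[Y]$,
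\begin{equation}\label{eqCommutation}
\theta H_w\in H_w\,{}^{w^{-1}}\theta+\sum_{y<w}H_y\C[Y].
\end{equation}
For $J$ spherical, $\HC_J$ is an affine Hecke algebra with positive parameters, and its center is $\C[Y]^{W_J}$. The \textbf{Iwahori-Matsumoto involution} is the automorphism $H_s\mapsto-H_s^{-1}$, $Z^\lambda\mapsto Z^{-\lambda}$ of $\HC$.

Set $\iota_s=1+(H_s-\sigma_s)c_{\alpha_s}^{-1}$. Then $\iota_s^2=1$ and $\iota_s\theta={}^s\theta\,\iota_s$. The $\iota_s$ satisfy the braid relations, since these take place in affine Hecke algebras (see \cite[Lemma 4.1]{Op}). We obtain a morphism $w\mapsto\iota_w$ from $W^v$ to $\HC(T_\C)^\times$. If $sw>w$ and $\beta=w^{-1}\alpha_s$, then $\iota_{sw}=\iota_w+(H_s-\sigma_s)\iota_wc_\beta^{-1}$. By induction,
\begin{equation}\label{eqIota}
\iota_w=H_w\prod_{\beta\in N(w)}c_\beta^{-1}+\sum_{y<w}H_y\theta_{y,w},\qquad\theta_{y,w}\in\C[c_\beta^{-1}\mid\beta\in N(w)].
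\end{equation}
As $H_s=\sigma_s+(\iota_s-1)c_{\alpha_s}$, the equality $w\alpha_s=\alpha_t$ implies $\iota_wH_s\iota_w^{-1}=H_t$. Hence $\iota_w\HC_J\iota_w^{-1}=\HC_{wJ}$ for $w\in\WC(J)$. If $\delta$ is a representation of $\HC_J$, we denote by $w\delta$ the representation $h\mapsto\delta(\iota_w^{-1}h\iota_w)$ of $\HC_{wJ}$.

\subsection{Weights and exponents}

A weighted module $M$ is the direct sum of its generalized weight spaces $M(\tau,\mathrm{gen})$, and $H_sM(\tau,\mathrm{gen})\subset M(\tau,\mathrm{gen})+M(s\tau,\mathrm{gen})$. It is locally finite over $\HC_J$ for every spherical $J$. If $M$ is irreducible, its weights lie in one $W^v$-orbit.

Let $\Gamma$ be the group of complex numbers having a positive power in the group generated by the $\sigma_s$ and $\sigma_s'$. Then $\C^*/\Gamma$ is torsion-free. If $\tau(\beta^\vee)\notin\Gamma$, then $c_\beta$ and $c_{-\beta}$ are regular and nonzero at $\tau$.

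We fix a gauge $\epsilon$. It agrees with $\log|\cdot|$ on $\Gamma$. The \textbf{exponents} of a weighted module are the $\epsilon\circ\tau$, where $\tau$ runs over its weights.

\section{Langlands data and leading exponents}\label{secLanglands}

We first adapt Langlands' combinatorial lemma. We then compute the exponents of $I_\xi$ and determine which irreducible representations are quotients of some $I_\xi$.

\subsection{Dominant upper bounds}

\begin{lemma}\label{lemLanglands}
\begin{enumerate}
\item Let $J$ be spherical, $\nu\in V_J$ and $\lambda\in\nu+\R\Delta_J$. If $\mu$ is dominant and $\lambda\leq\mu$, then $\nu\leq\mu$.
\item If $\lambda\in\A^*$ has a dominant upper bound, then it has a least one, $\lambda^+$. The support $J$ of $\lambda^+-\lambda$ is spherical and $\lambda^+\in V_J$. In particular, $\lambda^+$ is the average of $\lambda$ under $W_J$.
\end{enumerate}
\end{lemma}

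\begin{proof}
(1) Write $\mu-\nu=\gamma_+-\gamma_-$, where $\gamma_\pm\geq0$ have disjoint supports. The support $J_0$ of $\gamma_-$ is contained in $J$. For $s\in J_0$, one has $\gamma_-(\alpha_s^\vee)=\gamma_+(\alpha_s^\vee)-\mu(\alpha_s^\vee)\leq0$. Thus $\gamma_-=0$ by \eqref{eqSpherical}.

(2) By compactness, there is a dominant $\nu\geq\lambda$ for which the height of $\nu-\lambda$ is minimal. Let $J$ be the support of $\nu-\lambda$. If $\nu(\alpha_s^\vee)>0$ for some $s\in J$, set $\gamma=\alpha_s$. If $J$ is not spherical, take a nonzero $\gamma$ in the set of \eqref{eqSpherical}. In both cases $\nu-t\gamma$ is a dominant upper bound of $\lambda$ for small $t>0$, which is absurd. So $J$ is spherical and $\nu\in V_J$. We conclude with (1).
\end{proof}

\subsection{Langlands data}

\begin{definition}
A \textbf{Langlands datum} is a pair $\xi=(J,\delta)$, where $J$ is spherical and $\delta$ is a finite dimensional irreducible representation of $\HC_J$ whose exponents lie in $\nu_\xi-Q_J^{++}$, for some dominant $\nu_\xi\in V_J$.
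\end{definition}

Given $\xi$, we write $\nu=\nu_\xi$ and we denote by $D$ the space of $\delta$. We set
\[K=\{s\in\SCC\mid\nu(\alpha_s^\vee)=0\}\supset J,\qquad\WC_\xi=\WC(J)\cap W_K.\]
The set $K$ need not be spherical. For $w\in\WC_\xi$, the pair $w\xi=(wJ,w\delta)$ is a Langlands datum with the same $\nu$. The data isomorphic to some $w\xi$ are the \textbf{conjugates} of $\xi$. We set $W_\xi=\{w\in\WC_\xi\mid wJ=J,\ w\delta\simeq\delta\}$. The weights of $\delta$ lie in one $W_J$-orbit, and we fix one of them, $\tau$.

\begin{lemma}\label{lemDiscrete}
One has $\tau(\alpha_s^\vee)\in\Gamma$ for all $s\in J$.
\end{lemma}

\begin{proof}
Suppose not. As $\C^*/\Gamma$ is torsion-free, the roots $\beta\in\Phi_J$ such that $\tau(\beta^\vee)\in\Gamma$ span a proper subspace of $\R\Delta_J$. They therefore vanish on some nonzero $y\in\sum_{s\in J}\R\alpha_s^\vee$. If $s\in J$ and $\alpha_s(y)<0$, then $\tau(\alpha_s^\vee)\notin\Gamma$. Hence $\iota_s$ is defined on the weight spaces of $\tau$ and $s\tau$ and exchanges them, so $s\tau$ is a weight of $\delta$. Replacing $(\tau,y)$ by $(s\tau,sy)$ finitely many times, we make $y$ dominant for $J$ without changing $(\epsilon\circ\tau)(y)$. The definition of a Langlands datum then gives $(\epsilon\circ\tau)(y)<0$. The same argument applies to $-y$, a contradiction.
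\end{proof}

Thus the component of an exponent of $\delta$ in $\R\Delta_J$ does not depend on the gauge. By Casselman's criterion \cite[Lemma 2.22]{Op}, $\delta$ is a discrete series twisted by a character, as in the introduction.

\subsection{Exponents of the standard representations}

One has $I_\xi=\bigoplus_{x\in W^J}H_x\otimes D$. The \textbf{leading term} of a nonzero element is the sum of its components of maximal length. If $M$ is a weighted module and $J'\subset K$, we denote by $M[J']$ the sum of the generalized weight spaces whose exponent lies in $\nu+\R\Delta_{J'}$. It is an $\HC_{J'}$-module, and $M\mapsto M[J']$ is exact.

\begin{lemma}\label{lemExponents}
\begin{enumerate}
\item The module $I_\xi$ is weighted and all its exponents are $\leq\nu$.
\item Let $J'\subset K$ with $|J'|\leq|J|$. The leading term of a nonzero element of $I_\xi[J']$ only involves elements $x\in\WC_\xi$ such that $xJ=J'$.
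\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqCommutation}, the filtration of $I_\xi$ by the length is stable under $\C[Y]$. In the associated graded module, $H_x\otimes D$ is a $\C[Y]$-submodule whose exponents are the $x\lambda$, where $\lambda=\nu-\gamma$ is an exponent of $\delta$. One has $\nu-x\lambda=(\nu-x\nu)+x\gamma$. Both terms are $\geq0$, which proves (1).

Suppose that $\nu-x\lambda\in\R\Delta_{J'}$. Then both terms lie in $Q_{J'}^+$. By \eqref{eqDominant}, $x\in W_K$. As $\gamma\in Q_J^{++}$, we also get $x\Delta_J\subset\Phi_{J'}^+$. Since $|J'|\leq|J|$, it follows that $x\Phi_J^+=\Phi_{J'}^+$, and thus $x\Delta_J=\Delta_{J'}$.
\end{proof}

\subsection{Existence of leading exponents}

\begin{proposition}\label{propLeading}
Let $M$ be an irreducible weighted representation. The following are equivalent:
\begin{enumerate}
\item $M$ is a quotient of $I_\xi$, for some Langlands datum $\xi$;
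\item $M$ has a leading exponent;
\item every exponent $\lambda$ of $M$ has a dominant upper bound, and the set of the $\lambda^+$ has a maximal element.
\end{enumerate}
In this case, $\nu_\xi$ is the least dominant upper bound of the set of exponents of $M$.
\end{proposition}

\begin{proof}
Assume (1). Then $\delta$ embeds in $M$, and its exponents satisfy $\lambda^+=\nu_\xi$ by Lemma~\ref{lemLanglands}~(1). Lemma~\ref{lemExponents}~(1) now gives (2) and the last assertion. Clearly (2) implies (3).

Assume (3) and let $\nu$ be a maximal element. Among the exponents $\lambda$ with $\lambda^+=\nu$, choose one for which the support $J$ of $\nu-\lambda$ is minimal. Then $J$ is spherical and $\nu\in V_J$. The generalized weight spaces with exponent in $\nu+\R\Delta_J$ span a nonzero locally finite $\HC_J$-module. Let $\delta$ be an irreducible submodule of it and $\lambda'$ an exponent of $\delta$. By Lemma~\ref{lemLanglands}~(1), $\nu\leq\lambda'^+$, and thus $\nu=\lambda'^+$. Hence $\nu-\lambda'\in Q_J^+$, and $\nu-\lambda'\in Q_J^{++}$ by minimality of $J$. So $(J,\delta)$ is a Langlands datum, and (1) follows from Frobenius reciprocity.
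\end{proof}

\begin{proposition}\label{propScope}
The three assertions of Theorem~\ref{thmC} hold.
\end{proposition}

\begin{proof}
We check condition (3) above. Let $m$ be a common multiple of the $|W_J|$, for $J$ spherical.

(1) Suppose that $M$ is bounded by $\mu$ and that $\epsilon(\tau(Y))\subset b\Z$, with $b>0$. The exponents lie in $bX$, so the $\lambda^+$ lie in the lattice $\frac bmX$. They are $\leq\mu$, and the intervals for $\leq$ are compact. Thus one of them is maximal. The converse holds by definition.

(2) The exponents are conjugates of a dominant $\mu$. By \eqref{eqDominant}, $\mu-w\mu\geq0$, and its height lies in the monoid $P$ generated by the $\mu(\alpha_s^\vee)$. Hence the heights of the $\mu-\lambda^+$ lie in $\frac1mP$. This set has finite intersection with every bounded interval, so one of these heights is minimal.

(3) Suppose that $\tau(\mathbf c)$ is not a root of unity. If $\tau(\mathbf c)\in\Gamma$, then $\epsilon(\tau(\mathbf c))\neq0$ for every gauge. Otherwise $\tau(\mathbf c)$ has infinite order modulo $\Gamma$, and we can choose a gauge with this property. After applying the involution if necessary, $\epsilon(\tau(\mathbf c))>0$. Then $\epsilon\circ\tau\in\T$ by \cite[Proposition 5.8]{Kac}, and (2) applies.

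If $\tau(\mathbf c)$ is a root of unity, every exponent satisfies $\lambda(\mathbf c)=0$. Hence $\lambda+\gamma\in V_\SCC$ for some $\gamma\in\R\Delta$. Adding a multiple of the null root, we may assume $\gamma\geq0$. Thus $\lambda^+$ exists, and there are finitely many of them if $\dim M<\infty$.
\end{proof}

\section{Intertwining operators and the $R$-group}\label{secIntertwining}

We fix a Langlands datum $\xi=(J,\delta)$. In Subsection~\ref{subDeformation}, we deform $I_\xi$ and define intertwining operators. In Subsection~\ref{subRankOne}, we study them for an elementary move. In Subsection~\ref{subMirrors}, we deduce a description of the spaces $I_\xi[J']$ and the decomposition of $W_\xi$.

\subsection{Deformation of $I_\xi$}\label{subDeformation}

Let $\OC\supset S$ be the ring of germs of holomorphic functions at $0$ on $V_J\otimes\C$, and $\FC$ its field of fractions. For $z\in V_J\otimes\C$, the formulas $\delta_z(Z^\lambda)=e^{z(\lambda)}\delta(Z^\lambda)$ and $\delta_z(H_s)=\delta(H_s)$ define a representation of $\HC_J$. This gives an $\OC$-linear action of $\HC_J$ on $\tD=\OC\otimes D$. An element $\theta\in\C[Y]^{W_J}$ acts by the scalar function $\theta(\tau e^z)$. Set
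\[\Lambda=\Lambda(\xi)=\HC\otimes_{\HC_J}\tD=\bigoplus_{x\in W^J}H_x\otimes\tD,\qquad\Lambda_\FC=\Lambda\otimes_\OC\FC.\]
Then $\Lambda/\mm\Lambda=I_\xi$, and leading terms are defined as before. An $S$-module is called a \textbf{torsion module} if each of its elements is killed by a power of $\mm$.

\begin{lemma}\label{lemMorita}
Let $E$ be a torsion $S$-module. The $\HC_J$-submodules of $E\otimes_S\tD=E\otimes_\C D$ are the $E'\otimes_S\tD$, where $E'$ is an $S$-submodule of $E$. Moreover,
\[E\simeq\varinjlim_k\Hom_{\HC_J}(\tD/\mm^k\tD,E\otimes_S\tD).\]
\end{lemma}

\begin{proof}
If $\lambda\in Y$ is fixed by $W_J$, then $Z^\lambda$ acts on $\tD$ by $\tau(\lambda)e^{z(\lambda)}$. These $\lambda$ span the dual of $V_J$, so the image of $\HC_J$ in $(S/\mm^k)\otimes\End(D)$ contains $S/\mm^k$. By Burnside's theorem and Nakayama's lemma, this image is the whole matrix algebra. Both claims follow from the Morita equivalence between $S/\mm^k$ and this matrix algebra.
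\end{proof}

Let $\Sigma$ be the set of $\theta\in\C[Y]^{W_J}$ such that $\theta(\tau e^z)$ is not identically zero. If $h\in\HC(T_\C)$ and $h\theta\in\HC$ for some $\theta\in\Sigma$, we set $h\otimes v=h\theta\otimes\theta(\tau e^z)^{-1}v\in\Lambda_\FC$. This does not depend on $\theta$. If $\beta\notin\Phi_J$, then $\beta^\vee$ is nonzero on $V_J$, so the product of the $W_J$-conjugates of the numerator of $c_\beta$ lies in $\Sigma$. By \eqref{eqIota}, $\iota_w\otimes v$ is therefore defined for $w\in\WC_\xi$. Its leading term is
\begin{equation}\label{eqLeading}
H_w\otimes c_w^{-1}v,\qquad\text{where }c_w(z)=\prod_{\beta\in N(w)}c_\beta(\tau e^z)\in\FC^*,
\end{equation}
because $N(w)$ is stable under $W_J$.

If $v$ is a function on $V_{wJ}\otimes\C$, we denote by $w^*v$ the function $z\mapsto v(wz)$. By definition of $w\delta$, the formula
\[A_w(h\otimes v)=h\iota_w\otimes w^*v\]
defines an $\HC$-linear map $A_w:\Lambda(w\xi)_\FC\to\Lambda(\xi)_\FC$. Conjugation by $\iota_w$ exchanges the sets $\Sigma$ of $\xi$ and $w\xi$, so the formula remains valid when $h$ has a denominator. Hence $A_{w'w}=A_w\circ A_{w'}$ for $w'\in\WC_{w\xi}$. In particular $A_w$ is bijective.

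We will use the following theorem of Opdam (\cite[Section 4.4]{Op}, see also \cite[3.2.2]{DO}).

\begin{theorem}\label{thmOpdam}
Let $J\subset L$ be spherical and $w\in\WC(J)\cap W_L$. Let $\delta$ be a discrete series of $\HC_J$ twisted by a unitary character. Then the meromorphic family of operators
\[\HC_L\otimes_{\HC_{wJ}}w(\delta_z)\longrightarrow\HC_L\otimes_{\HC_J}\delta_z,\qquad h\otimes v\longmapsto h\iota_w\otimes v,\]
is holomorphic and invertible at $z=0$.
\end{theorem}

\begin{lemma}\label{lemRegular}
For $w\in\WC_\xi$, one has $A_w(\Lambda(w\xi))=\Lambda(\xi)$. In particular $I_{w\xi}\simeq I_\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemMoves}, we may assume that $w=w_Lw_J$, with $L=J\cup\{s\}\subset K$ spherical.

Suppose that $\tau(\alpha_s^\vee)\notin\Gamma$. By Lemma~\ref{lemDiscrete}, $\tau'(\beta^\vee)\notin\Gamma$ for all weights $\tau'$ of $\delta$ and all $\beta\in\Phi_L\setminus\Phi_J$. These $c_\beta$ thus act invertibly on $\tD$. By \eqref{eqIota}, $A_w$ and $A_w^{-1}$ preserve the lattices.

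Suppose that $\tau(\alpha_s^\vee)\in\Gamma$. Then $\epsilon\circ\tau$ and $\log|\tau|$ agree on the coroots of $\Phi_L$. Since $\nu\in V_L$, the average $\nu'$ of $\log|\tau|$ under $W_J$ also lies in $V_L$. Twisting by $e^{-\nu'}$ is an automorphism of $\HC_L$ which fixes $\iota_w$ and turns $\delta$ into a unitary twist of a discrete series. We apply Theorem~\ref{thmOpdam} and induce from $\HC_L$ to $\HC$.
\end{proof}

Let $\tW$ be the group of pairs $(x,\varphi)\in W_\xi\times\mathrm{GL}(D)$ such that $\varphi\delta(h)\varphi^{-1}=\delta(\iota_xh\iota_x^{-1})$ for all $h\in\HC_J$. It is a central extension of $W_\xi$ by $\C^*$. We regard $\varphi$ as an isomorphism $\Lambda(\xi)\to\Lambda(x^{-1}\xi)$ and we let $(x,\varphi)$ act on $\Lambda$ by $A_{x^{-1}}\circ\varphi$. Explicitly,
\[(x,\varphi)(h\otimes fv)=h\iota_x^{-1}\otimes{}^xf\,\varphi(v)\qquad(f\in\OC,\ v\in D).\]
This is a left action by $\HC$-linear automorphisms, and it induces an action on $I_\xi$.

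\subsection{The case of an elementary move}\label{subRankOne}

Let $L=J\cup\{s\}\subset K$ be spherical, with $s\notin J$, and let $u=w_Lw_J$. Let $a\in S$ be the restriction of $\alpha_s^\vee$ to $V_J$. The coroots of $\Phi_L$ restrict to multiples of $a$. By \eqref{eqIota}, for $v\in D$, the coordinates of $\iota_u\otimes v$ are functions of $a$ alone. So are $c_u$ and
\[\mu_L(z)=\prod_{\beta\in\Phi_L\setminus\Phi_J}c_\beta(\tau e^z)^{-1}.\]

\begin{lemma}\label{lemRankOne}
The function $\mu_L$ belongs to $\OC$.
\begin{enumerate}
\item If $\mu_L(0)\neq0$, then $c_u\in\OC^\times$.
\item If $\mu_L(0)=0$, then $ac_u\in\OC^\times$. Moreover $u\in W_\xi$, it acts on $V_J$ as a reflection with respect to $V_L$, and it has a lift $\tilde u\in\tW$ such that $(1-\tilde u)\Lambda\subset a\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $c'_u(z)=\prod_{\beta\in N(u)}c_{-\beta}(\tau e^z)$, so that $\mu_L=(c_uc_u')^{-1}$. As $N(u^{-1})=-uN(u)$, the function $c_u'$ is the pull-back by $u$ of the function $c_{u^{-1}}$ of $u\xi$. By \eqref{eqLeading} and Lemma~\ref{lemRegular}, $c_u^{-1}$ and $c_u'^{-1}$ lie in $\OC$. This proves the first assertion and (1).

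Suppose that $c_u^{-1}(0)=0$. Then $A_u$ induces an embedding of $u\delta$ in $I_\xi[uJ]\cap(\HC_L\otimes D)$, with no component on $H_u\otimes D$. By Lemmas~\ref{lemExponents}~(2) and~\ref{lemMoves}, its image is $1\otimes D$. Comparing exponents, we get $uJ=J$, and then $u\delta\simeq\delta$. So $u\in W_\xi$, and $u=u^{-1}$ by Lemma~\ref{lemMoves}. As $u\tau\in W_J\tau$, we get $c_u'(z)=c_u(uz)$, and $c_u'^{-1}(0)=0$. By symmetry between $\xi$ and $u\xi$, the condition $c_u'^{-1}(0)=0$ also implies $c_u^{-1}(0)=0$. Hence these conclusions hold whenever $\mu_L(0)=0$.

The involution $u$ fixes $V_L$ pointwise and is not in $W_J$. It thus acts on $V_J$ as a reflection, and ${}^ua=-a$. A lift of $u$ preserves $1\otimes D\subset I_\xi$, so it acts on $I_\xi$ by a scalar. Let $\tilde u$ be the lift which acts trivially. For $v\in D$, the coordinates of $(1-\tilde u)(1\otimes v)$ are holomorphic functions of $a$ which vanish at $0$. For $f\in\OC$,
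\[(1-\tilde u)(1\otimes fv)=(f-{}^uf)(1\otimes v)+{}^uf\,(1-\tilde u)(1\otimes v)\in a\Lambda.\]
Thus $\partial=a^{-1}(1-\tilde u)$ is an $\HC$-linear endomorphism of $\Lambda$. It satisfies the Leibniz rule
\begin{equation}\label{eqLeibniz}
\partial\circ f=a^{-1}(f-{}^uf)+{}^uf\circ\partial,
\end{equation}
so that $\partial(\mm^{k+1}\Lambda)\subset\mm^k\Lambda$.

It remains to see that $c_u^{-1}\notin a^2\OC$. Suppose the contrary. The map $v\mapsto\partial(1\otimes v)$ induces an $\HC_J$-linear map $\phi:\tD/\mm^2\tD\to I_\xi[J]\cap(\HC_L\otimes D)$, with no component on $H_u\otimes D$. As above, $\phi$ takes its values in $1\otimes D$. By Lemma~\ref{lemMorita} applied to $E=\C$, it vanishes on $\mm\tD$. But $\partial(1\otimes av)=(1+\tilde u)(1\otimes v)$, so $\phi(av)=2(1\otimes v)$ for $v\in D$. This is a contradiction.
\end{proof}

\subsection{Mirrors and decomposition of $W_\xi$}\label{subMirrors}

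A \textbf{wall} is a hyperplane of $V_J$ of the form $\omega=w^{-1}V_L$, where $w\in\WC_\xi$ and $L=wJ\sqcup\{s\}\subset K$ is spherical. We set
\[\Phi_\omega=\{\beta\in\Phi\setminus\Phi_J\mid\beta^\vee\text{ vanishes on }\omega\}=w^{-1}(\Phi_L\setminus\Phi_{wJ}),\qquad\mu_\omega(z)=\prod_{\beta\in\Phi_\omega}c_\beta(\tau e^z)^{-1}.\]
We call $\omega$ a \textbf{mirror} if $\mu_\omega(0)=0$. For a split group, where $\sigma_s=\sigma_s'=\sqrt q$, this means that there are more roots $\beta\in\Phi_\omega$ with $\tau(\beta^\vee)=1$ than with $\tau(\beta^\vee)=q$. The group $W_\xi$ permutes the mirrors, since it preserves $W_J\tau$.

Let $\omega=w^{-1}V_L$ be a mirror and $u=w_Lw_{wJ}$. By Lemma~\ref{lemRankOne} applied to $w\xi$, the element $r_\omega=w^{-1}uw$ lies in $W_\xi$. By Lemma~\ref{lemMoves}, it is the only nontrivial element of $W_\xi$ which fixes $\omega$ pointwise, so it depends only on $\omega$. Its unique lift which acts trivially on $I_\xi$ is $\tilde r_\omega=A_w\tilde uA_w^{-1}$. We choose an equation $a_\omega$ of $\omega$ and we set
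\[\partial_\omega=a_\omega^{-1}(1-\tilde r_\omega)\in\End_\HC(\Lambda).\]

\begin{definition}
Let $\Wx$ be the group generated by the $r_\omega$, and $\Phi_{(\xi)}$ the union of the $\Phi_\omega$, where $\omega$ runs over the mirrors. The \textbf{$R$-group of $\xi$} is the stabilizer $R_\xi$ of $\Phi_{(\xi)}\cap\Phi^+$ in $W_\xi$.
\end{definition}

For $x\in\WC_\xi$, we fix a decomposition $x=u_k\cdots u_1$ as in Lemma~\ref{lemMoves}. Let $L_i$ be the spherical set defining $u_i$, and set $x_i=u_i\cdots u_1$ and $\omega_i=x_{i-1}^{-1}V_{L_i}$. As the lengths add up, $L_i\subset K$ and $N(x)=\bigsqcup_i(\Phi_{\omega_i}\cap\Phi^+)$. Let $i_1<\dots<i_n$ be the indices for which $\omega_i$ is a mirror. The number $n=n(x)$ is the number of mirrors $\omega$ such that $\Phi_\omega$ meets $N(x)$. In particular, $R_\xi=\{x\in W_\xi\mid n(x)=0\}$. We set
\[d_x=\partial_{\omega_{i_1}}\cdots\partial_{\omega_{i_n}}A_x:\Lambda(x\xi)\longrightarrow\Lambda(\xi).\]
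Let $\bar d_x$ be its composite with the projection onto $I_\xi$, and let $P_x$ be the $\HC_{xJ}$-module generated by $\bar d_x(1\otimes D)$.

\begin{proposition}\label{propBasis}
\begin{enumerate}
\item There exists $f_x\in\OC^\times$ such that the leading term of $d_x(1\otimes v)$ is $H_x\otimes f_x\,x^*v$, for every germ $v\neq0$.
\item All the composition factors of $P_x$ are isomorphic to $x\delta$.
\item If $J'\subset K$ and $|J'|\leq|J|$, then $\displaystyle I_\xi[J']=\bigoplus_{x\in\WC_\xi,\ xJ=J'}\bar d_x(1\otimes D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Conjugating each $\partial_{\omega_i}$ by $A_{x_{i-1}}$, we see that, up to a nonzero constant, $d_x=d^{(1)}\circ\dots\circ d^{(k)}$, with $d^{(i)}:\Lambda(x_i\xi)\to\Lambda(x_{i-1}\xi)$. Here $d^{(i)}=A_{u_i}$ if $\omega_i$ is not a mirror, and $d^{(i)}=a^{-1}(1-\tilde u_i)A_{u_i}$ otherwise, in the notation of Lemma~\ref{lemRankOne} for $x_{i-1}\xi$. In the second case $\iota_{u_i}^2=1$, so $\tilde u_iA_{u_i}(1\otimes v)$ only has a component of length $0$. By \eqref{eqLeading}, the leading coefficient of $d^{(i)}$ is $c_{u_i}^{-1}$ in the first case and $(ac_{u_i})^{-1}$ in the second. It is a unit by Lemma~\ref{lemRankOne}. The $d^{(i)}$ are $\HC$-linear, the lengths add up and $H_{u_k}\cdots H_{u_1}=H_x$, which gives (1).

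(2) By \eqref{eqLeibniz}, $\bar d_x$ vanishes on $\mm^{n(x)+1}\Lambda(x\xi)$. Thus $P_x$ is a subquotient of a finite iterated extension of copies of $x\delta$.

(3) By (2), $\bar d_x(1\otimes D)\subset I_\xi[xJ]$, and by (1) the sum is direct. By (1) and Lemma~\ref{lemExponents}~(2), every nonzero element of $I_\xi[J']$ has the same leading term as an element of this sum. We conclude by induction on the length.
\end{proof}

\begin{lemma}\label{lemRgroup}
One has $W_\xi=\Wx\rtimes R_\xi$. The $\tilde r_\omega$ generate a normal subgroup of $\tW$ which projects isomorphically onto $\Wx$.
\end{lemma}

\begin{proof}
The group $\tW$ permutes the $\tilde r_\omega$ by conjugation. The subgroup that they generate acts trivially on $I_\xi$, so it meets $\C^*$ trivially. This proves the second claim.

If $x\in R_\xi\setminus\{1\}$, then $d_x=A_x$. By Proposition~\ref{propBasis}~(1), the lifts of $x^{-1}$ do not act by scalars on $I_\xi$. Thus $x\notin\Wx$. If $x\in W_\xi\setminus R_\xi$, then some $\omega_i$ is a mirror, and $xr_{\omega_i}=u_k\cdots u_{i+1}u_{i-1}\cdots u_1$ is shorter than $x$. By induction, $x\in R_\xi\Wx$.
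\end{proof}

We now regard $\Wx$ as a subgroup of $\tW$. We denote by $\C[R_\xi,\kappa_\xi]$ the twisted group algebra defined by the preimage of $R_\xi$ in $\tW$.

\section{Study of $\End(I_\xi)$ and classification}\label{secEnd}

In Subsection~\ref{subN}, we study the algebra $\NC$ generated by the operators of Section~\ref{secIntertwining}. In Subsection~\ref{subModules}, we describe a category of $\NC$-modules. In Subsection~\ref{subQuotients}, we compare it with the subquotients of $I_\xi$ and conclude.

\subsection{The algebra $\NC$}\label{subN}

Let $S'\subset\FC$ be the localization of $S$ at its nonzero homogeneous elements. Comparing homogeneous components, one sees that $S'\cap\OC=S$. Let $\QC$ be the crossed product of $S'$ by $\tW$, in which $\C^*\subset\tW$ is identified with the scalars. It is graded, with the linear forms in degree $1$ and $\tW$ in degree $0$. It acts on $\Lambda_\FC$ by $\HC$-linear maps.

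Let $\NC\subset\QC$ be the graded subalgebra generated by $S$, $\tW$ and the $\partial_\omega$. It preserves $\Lambda$. Let $\NC^0$ be the subalgebra generated by $S$ and the $\partial_\omega$. It contains $\Wx$, since $\tilde r_\omega=1-a_\omega\partial_\omega$. As $W_\xi\cap W_J=\{1\}$, the group $\Wx$ acts faithfully on $V_J$. Hence $\NC^0$ acts faithfully on $S$, and it is the algebra of the introduction.

For $x\in W_\xi$, we choose a lift $g_x=A_x\circ\varphi_x$ of $x^{-1}$, and we set
\[b_x=\partial_{\omega_{i_1}}\cdots\partial_{\omega_{i_n}}g_x\in\NC.\]
This element is homogeneous of degree $-n(x)$ and acts by $d_x\circ\varphi_x$. The group $\tW$ normalizes $\NC^0$, so by Lemma~\ref{lemRgroup},
\begin{equation}\label{eqCrossed}
\NC=\bigoplus_{x\in R_\xi}\NC^0g_x=\NC^0\rtimes\C[R_\xi,\kappa_\xi].
\end{equation}

\begin{lemma}\label{lemBasisN}
One has $\NC=\bigoplus_{x\in W_\xi}Sb_x$ and $\NC^0=\bigoplus_{x\in\Wx}Sb_x$.
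\end{lemma}

\begin{proof}
Let $v\in D\setminus\{0\}$. The leading terms of $g_x(1\otimes v)$ and $b_x(1\otimes v)$ are $H_x\otimes c_x^{-1}\varphi_xv$ and $H_x\otimes f_x\varphi_xv$. It follows that $b_x\in pg_x+\sum_{\ell(y)<\ell(x)}S'g_y$, with $p\neq0$. As $p$ is homogeneous, it is invertible in $S'$. Hence the $b_x$ form a basis of $\QC$ over $S'$.

Let $b=\sum p_xb_x\in\NC$ be nonzero, and choose $x$ of maximal length with $p_x\neq0$. The coordinate of $b(1\otimes v)\in\Lambda$ on $H_x$ is $p_xf_x\varphi_xv$. Thus $p_x\in S'\cap\OC=S$. We subtract $p_xb_x$ and conclude by induction. The same argument, inside $S'\rtimes\Wx$, applies to $\NC^0$.
\end{proof}

Consider the right modules $E_\xi=\NC/\mm\NC$ and $E^0=\NC^0/\mm\NC^0$. The images of the $b_x$ form bases of them over $\C$. They are therefore concentrated in degrees $\leq0$, so they are torsion $S$-modules. The part of degree $0$ of $E^0$ is $\C$. We set
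\[\EC_\xi=\End_\NC(E_\xi)=\{b\in\NC\mid b\mm\subset\mm\NC\}/\mm\NC.\]
Since $g_x\mm=\mm g_x$, the decomposition \eqref{eqCrossed} gives
\begin{equation}\label{eqE}
\EC_\xi=\PC_\xi\rtimes\C[R_\xi,\kappa_\xi].
\end{equation}

\subsection{Torsion modules over $\NC$}\label{subModules}

Let $\ii=\bigoplus\ii_k\subset\mm$ be the graded ideal of the $f\in S$ such that $b(f)\in\mm$ for every $b\in\NC^0$. It is stable under $\NC^0$ and $W_\xi$. By \eqref{eqLeibniz}, $\NC\ii\subset\ii\NC$, and thus $E_\xi\ii=0$. Let $\CC$ be the category of right $\NC$-modules which are torsion over $S$ and killed by $\ii$.

\begin{lemma}\label{lemFree}
The module $E_\xi$ is a projective generator of $\CC$, and $\Hom_\NC(E_\xi,-)$ is an equivalence from $\CC$ to the category of right $\EC_\xi$-modules. Moreover, with coefficients in $\Z_{\geq0}\cup\{\infty\}$,
\begin{equation}\label{eqHilbert}
\sum_{x\in\Wx}t^{n(x)}=\Big(\sum_k\dim(\PC_\xi)_{-k}\,t^k\Big)\Big(\sum_k\dim(S_k/\ii_k)\,t^k\Big).
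\end{equation}
\end{lemma}

\begin{proof}
An element of $\NC^0$ of degree $-k$ defines a linear form on $S_k$, and $\ii_k$ is the common kernel of these forms. We can thus choose elements $n_{k,j}\in\NC^0$ of degree $-k$ which induce a basis of the dual of $S_k/\ii_k$. If $f\in S_k$, then $n_{k,j}f$ has degree $0$, so it is congruent to a scalar modulo $\mm\NC^0$. Applying it to $1\in S$, we see that this scalar is $n_{k,j}(f)$. If $f\in\mm^{k+1}$, then $n_{k,j}f\in\mm\NC^0$ for degree reasons.

Let $E\in\CC$ and set $E_{(k)}=\{e\in E\mid e\mm^{k+1}=0\}$. The map $e\mapsto(f\mapsto ef)$ embeds $E_{(k)}/E_{(k-1)}$ in $\Hom(S_k/\ii_k,E_{(0)})$. For $e\in E_{(0)}$, the element $en_{k,j}$ lies in $E_{(k)}$ and is sent to $f\mapsto n_{k,j}(f)e$. Hence this embedding is onto, and the map
\[\bigoplus_{k,j}E_{(0)}\longrightarrow E,\qquad(e_{k,j})\longmapsto\sum e_{k,j}n_{k,j},\]
is bijective. It is natural in $E$. Therefore the functor $E\mapsto E_{(0)}=\Hom_\NC(E_\xi,E)$ is exact and faithful. It also commutes with direct sums, which gives the equivalence. The bijection only uses the action of $\NC^0$. Applied to $E^0$, for which $E^0_{(0)}=\PC_\xi$, it gives \eqref{eqHilbert}.
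\end{proof}

\begin{remark}
If $\Wx$ is finite, then $S/\ii$ is its coinvariant algebra (see \cite{Dem}), of dimension $|\Wx|$. Formula \eqref{eqHilbert} then gives $\PC_\xi=\C$.
\end{remark}

\subsection{Irreducible quotients of $I_\xi$}\label{subQuotients}

Let $\DC$ be the category of subquotients of direct sums of copies of $I_\xi$. For $E\in\CC$ and $M\in\DC$, we set
\[F(E)=E\otimes_\NC\Lambda,\qquad G(M)=\varinjlim_k\Hom_\HC(\Lambda/\mm^k\Lambda,M)=\varinjlim_k\Hom_{\HC_J}(\tD/\mm^k\tD,M).\]
One has $F(E_\xi)=I_\xi$, so $F(E)\in\DC$ by Lemma~\ref{lemFree}. By \eqref{eqLeibniz}, $G(M)$ is a right $\NC$-submodule of $\Hom_\HC(\Lambda,M)$. It consists of the torsion elements, so $\Hom_\HC(F(E),M)=\Hom_\NC(E,G(M))$.

\begin{proposition}\label{propFunctors}
The functor $G$ maps $\DC$ to $\CC$, is exact and commutes with direct sums. For every $E\in\CC$, the natural map $E\to GF(E)$ is an isomorphism.
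\end{proposition}

\begin{proof}
Set $I'=\sum_{x\in W_\xi}P_x$. Let $I''$ be the sum of the $P_x$, for $x\in\WC_\xi\setminus W_\xi$ with $xJ=J$, and of the generalized weight spaces whose exponent is not in $\nu+\R\Delta_J$. These are locally finite $\HC_J$-modules. By Proposition~\ref{propBasis}~(2), all the composition factors of $I'$ are isomorphic to $\delta$, and none of those of $I''$ is. By Proposition~\ref{propBasis}~(3), it follows that
\[I_\xi=I'\oplus I''\quad\text{and}\quad I'=\bigoplus_{x\in W_\xi}\bar d_x(1\otimes D).\]
The $\HC_J$-linear map $E_\xi\otimes_S\tD\to I_\xi$ induced by $b\otimes v\mapsto b(1\otimes v)$ sends $b_x\otimes v$ to $\bar d_x(1\otimes\varphi_xv)$, for $v\in D$. By Lemma~\ref{lemBasisN}, it is an isomorphism onto $I'$. Lemma~\ref{lemMorita} now shows that $E_\xi\to G(I_\xi)$ is an isomorphism.

As $I'$ and $I''$ have no common composition factor, every $M\in\DC$ has a functorial decomposition $M'\oplus M''$ of the same kind, and $M\mapsto M'$ is exact. By Lemma~\ref{lemMorita}, $M'\simeq G(M)\otimes_S\tD$. Thus $G$ is exact and commutes with direct sums. In particular $G(M)$ is a subquotient of a direct sum of copies of $E_\xi$, so it lies in $\CC$.

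Finally, $GF$ is right exact and commutes with direct sums, and every object of $\CC$ has a presentation by direct sums of copies of $E_\xi$. This gives the last claim.
\end{proof}

\begin{theorem}\label{thmQuotients}
Let $\xi$ be a Langlands datum.
\begin{enumerate}
\item One has $\End_\HC(I_\xi)\simeq\EC_\xi=\PC_\xi\rtimes\C[R_\xi,\kappa_\xi]$.
\item The map $M\mapsto\Hom_\HC(I_\xi,M)$ is a bijection from the isomorphism classes of irreducible quotients of $I_\xi$ to those of simple right $\EC_\xi$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{propFunctors}, $F$ is fully faithful. With \eqref{eqE}, this gives (1). One has $\Hom_\HC(I_\xi,M)=\Hom_\NC(E_\xi,G(M))$. By Lemma~\ref{lemFree}, it remains to prove that $G$ induces a bijection from the irreducible quotients of $I_\xi$ to the simple objects of $\CC$.

Let $M$ be an irreducible quotient of $I_\xi$. Then $G(M)\neq0$. If $E\subset G(M)$ is a nonzero submodule, the adjoint map $F(E)\to M$ is nonzero, hence surjective. Applying $G$, we get $E=G(M)$. So $G(M)$ is simple and $M$ is a quotient of $FG(M)$.

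Conversely, let $E\in\CC$ be simple and let $M_1$ be a submodule of $F(E)$. Then $G(M_1)$ is $0$ or $E$. In the second case, $M_1$ contains all the $e\otimes\Lambda$, so $M_1=F(E)$. Thus $G$ kills every proper submodule, and hence also their sum, which is therefore proper. So $F(E)$ has a unique irreducible quotient $M$, and $G(M)=E$. As $E$ is a quotient of $E_\xi$, the module $M$ is a quotient of $I_\xi$.
\end{proof}

For a simple right $\EC_\xi$-module $\rho$, we denote by $M^{\mathrm{irr}}_{\xi,\rho}$ the corresponding quotient of $I_\xi$.

\begin{theorem}\label{thmClassification}
Let $\xi$ run over representatives of the conjugacy classes of Langlands data, and $\rho$ over the isomorphism classes of simple right $\EC_\xi$-modules. Then the $M^{\mathrm{irr}}_{\xi,\rho}$ are pairwise non-isomorphic, and they are exactly the irreducible weighted representations which have a leading exponent. The representation $M^{\mathrm{irr}}_{\xi,\rho}$ is tempered if and only if $\nu_\xi\leq0$.
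\end{theorem}

\begin{proof}
In view of Proposition~\ref{propLeading}, Lemma~\ref{lemRegular} and Theorem~\ref{thmQuotients}, it remains to prove that two data $\xi=(J,\delta)$ and $\xi'=(J',\delta')$ are conjugate if $I_\xi$ and $I_{\xi'}$ have a common irreducible quotient $M$. By Proposition~\ref{propLeading}, $\nu_\xi=\nu_{\xi'}$, so $J'\subset K$. We may assume that $|J'|\leq|J|$. The module $\delta'$ embeds in $M[J']$, which is a quotient of $I_\xi[J']$. By Proposition~\ref{propBasis}~(2) and~(3), there exists $x\in\WC_\xi$ such that $xJ=J'$ and $x\delta\simeq\delta'$.
\end{proof}

\section{Examples}\label{secExamples}

In this section, $\sigma_s=\sigma_s'=\sqrt q$ for all $s\in\SCC$, with $q>1$.

\subsection{Principal series representations}\label{subPrincipal}

If $J=\emptyset$, then $\xi$ is a character $\tau$ with dominant exponent, and $I_\xi=I_\tau$. The mirrors correspond to the positive roots such that $\tau(\beta^\vee)=1$. Hence $\Wx$ and $R_\xi$ are the groups $W_{(\tau)}$ and $R_\tau$ of \cite{H2}.

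Take the matrix of size $3$ whose off-diagonal entries are all $-2$, with $Y$ of rank $3$, and $\tau=1$. Then $\tau\in\mathcal U_\C$ and $W_{(\tau)}=W_\tau=W^v$. There are $12$ elements of length $3$ in $W^v$, whereas $\dim S_3=10$. By \eqref{eqHilbert}, $\PC_\xi$ contains a nonzero element of negative degree. It is not invertible, so $I_\tau$ is reducible. This contradicts \cite[Conjecture 5.16]{H2} and the criterion of \cite{H3}.

Here is a direct check that $\End(I_\tau)\neq\C$. Let $\mm_\tau\subset\C[Y]$ be the kernel of $\tau$. The $H_w\otimes1$ with $\ell(w)\leq3$ span a $\C[Y]$-module of dimension $1+3+6+12=22$, which is killed by $\mm_\tau^4$ by \eqref{eqCommutation}. If it had only one line of weight vectors, its dual would be a quotient of $\C[Y]/\mm_\tau^4$. But this algebra has dimension $20$.

\subsection{Representations induced from a Steinberg representation}

Suppose that the Dynkin diagram is connected, simply laced and not of finite type. Let $J=\{s\}$, and let $\delta$ be the character $H_s\mapsto-q^{-1/2}$, $Z^\lambda\mapsto q^{-\alpha_s(\lambda)/2}$. Then $\nu_\xi=0$ and $\kappa_\xi$ is trivial. The representation $I_\xi$ is tempered. Its exponents are nonzero multiples of real roots, so they do not belong to $\pm\T$.

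The group $W_\xi$ is the stabilizer of $\alpha_s$. A wall of type $A_2$ is not a mirror, since the elementary move changes $J$, and a wall of type $A_1\times A_1$ is a mirror. Two orthogonal roots always lie in a finite parabolic subsystem of rank $2$. Hence $\Phi_{(\xi)}$ is the set of roots orthogonal to $\alpha_s$. By Brink's theorem \cite{Br}, $R_\xi\simeq W_\xi/\Wx$ is the fundamental group of the Dynkin diagram.

If the diagram is the complete graph on $n\geq3$ vertices, there is no mirror. The irreducible quotients of $I_\xi$ are then in bijection with the irreducible representations of the free group of rank $(n-1)(n-2)/2$. So one cannot expect a more explicit list of the parameters $\rho$ in general.

For $E_{10}$, the group $R_\xi$ is trivial and $\Wx$ is the hyperbolic Weyl group of type $E_7^{++}$. It has exponential growth, whereas $S/\ii$ has polynomial growth. By \eqref{eqHilbert}, $\End(I_\xi)=\PC_\xi$ is infinite dimensional.

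\subsection{Unbounded representations}\label{subUnbounded}

Suppose that the matrix is indecomposable and not of finite type, and define $\tau$ by $\tau(\lambda)=q^{2\alpha_s(\lambda)}$. Then $\tau\in\mathcal U_\C$. By \cite[Theorem 5.38 (1)]{H2}, the set of weights of any irreducible quotient of $I_\tau$ is $W^v\tau$. For every gauge, its exponents form the set $2(\log q)W^v\alpha_s$, on which the height is unbounded in both directions. These representations and their Iwahori-Matsumoto twists are not covered by Theorem~\ref{thmClassification}.

\begin{thebibliography}{BGR16}

\bibitem[BGR16]{BGR} N. Bardy-Panse, S. Gaussent and G. Rousseau, Iwahori-Hecke algebras for Kac-Moody groups over local fields, \emph{Pacific J. Math.} 285 (2016), 1--61.

\bibitem[BKP16]{BKP} A. Braverman, D. Kazhdan and M. Patnaik, Iwahori-Hecke algebras for $p$-adic loop groups, \emph{Invent. Math.} 204 (2016), 347--442.

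\bibitem[Bri96]{Br} B. Brink, On centralizers of reflections in Coxeter groups, \emph{Bull. London Math. Soc.} 28 (1996), 465--470.

\bibitem[BH99]{BH} B. Brink and R. Howlett, Normalizers of parabolic subgroups in Coxeter groups, \emph{Invent. Math.} 136 (1999), 323--351.

\bibitem[DO11]{DO} P. Delorme and E. Opdam, Analytic $R$-groups of affine Hecke algebras, \emph{J. reine angew. Math.} 658 (2011), 133--172.

\bibitem[Dem73]{Dem} M. Demazure, Invariants sym\'etriques entiers des groupes de Weyl et torsion, \emph{Invent. Math.} 21 (1973), 287--301.

\bibitem[Deo82]{Deo} V. Deodhar, On the root system of a Coxeter group, \emph{Comm. Algebra} 10 (1982), 611--630.

\bibitem[Eve96]{Ev} S. Evens, The Langlands classification for graded Hecke algebras, \emph{Proc. Amer. Math. Soc.} 124 (1996), 1285--1290.

\bibitem[H\'eb21a]{H2} A. H\'ebert, Decompositions of principal series representations of Iwahori-Hecke algebras for Kac-Moody groups over local fields, \emph{Pacific J. Math.} 310 (2021), 303--353.

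\bibitem[H\'eb21b]{H3} A. H\'ebert, Kato's irreducibility criterion for Kac-Moody groups over local fields, arXiv:2104.03250.

\bibitem[H\'eb22]{H1} A. H\'ebert, Principal series representations of Iwahori-Hecke algebras for Kac-Moody groups over local fields, \emph{Ann. Inst. Fourier} 72 (2022), 187--259.

\bibitem[Hei11]{Hei} V. Heiermann, Op\'erateurs d'entrelacement et alg\`ebres de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique : le cas des groupes classiques, \emph{Selecta Math.} 17 (2011), 713--756.

\bibitem[Kac90]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KL87]{KL} D. Kazhdan and G. Lusztig, Proof of the Deligne-Langlands conjecture for Hecke algebras, \emph{Invent. Math.} 87 (1987), 153--215.

\bibitem[Kit08]{Ki} N. Kitchloo, On the topology of Kac-Moody groups, arXiv:0810.0851.

\bibitem[KK86]{KK} B. Kostant and S. Kumar, The nil Hecke ring and cohomology of $G/P$ for a Kac-Moody group $G$, \emph{Adv. Math.} 62 (1986), 187--237.

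\bibitem[Opd04]{Op} E. Opdam, On the spectral decomposition of affine Hecke algebras, \emph{J. Inst. Math. Jussieu} 3 (2004), 531--648.

\bibitem[OS10]{OS} E. Opdam and M. Solleveld, Discrete series characters for affine Hecke algebras and their formal degrees, \emph{Acta Math.} 205 (2010), 105--187.

\bibitem[Ree97]{Re} M. Reeder, Nonstandard intertwining operators and the structure of unramified principal series representations, \emph{Forum Math.} 9 (1997), 457--516.

\bibitem[Sol12]{So} M. Solleveld, On the classification of irreducible representations of affine Hecke algebras with unequal parameters, \emph{Represent. Theory} 16 (2012), 1--87.

\bibitem[Sol22]{So2} M. Solleveld, Endomorphism algebras and Hecke algebras for reductive $p$-adic groups, \emph{J. Algebra} 606 (2022), 371--470.

\bibitem[VV09]{VV} M. Varagnolo and E. Vasserot, Double affine Hecke algebras and affine flag manifolds, I, arXiv:0911.5328.

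\bibitem[Vas05]{Va} E. Vasserot, Induced and simple modules of double affine Hecke algebras, \emph{Duke Math. J.} 126 (2005), 251--323.

\end{thebibliography}
\end{document}
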